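\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url,hyperref,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{A local-global principle for the 2-regularity\\ of generalized Pythagorean triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Graham asked whether the positive integers can be split into two classes, neither of which contains a solution to $x^2+y^2=z^2$. Heule, Kullmann, and Marek \cite{HKM} showed by a very large SAT computation that they cannot. Two short proofs appeared in September 2026. Wesley \cite{Wesley} uses a semidefinite certificate, and Leng \cite{Leng} uses the theory of multiplicative functions.

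Call an equation \emph{$k$-regular} if it has a monochromatic solution under each $k$-coloring of the positive integers, and \emph{regular} if this holds for every $k$. Rado \cite{Rado} proved that for positive integers $a,b,c$, the equation $ax+by=cz$ is always 2-regular, and that it is regular exactly when $c\in\{a,b,a+b\}$. We study the quadratic equation
\[
\E:\qquad ax^2+by^2=cz^2 .
\]
Building on work of Frantzikinakis and Host \cite{FH}, Frantzikinakis, Klurman, and Moreira \cite{FKM1,FKM2} showed that if $ac$ or $bc$ is a square, then every finite coloring admits a solution in which $x$ and $y$ have the same color. Results on all three variables for special colorings are in \cite{FKM1,FM,AM}. The equation $\E$ cannot be regular unless $c\in\{a,b,a+b\}$, so for other coefficients its 2-regularity is a separate question. Unlike in the linear case, the answer can be negative. For example, coloring by the parity of the 3-adic valuation avoids $x^2+y^2=9z^2$.

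Say that a prime $p$ \emph{obstructs} $\E$ if some 2-coloring of $\Q_p^*$, constant on the cosets of an open subgroup, has no monochromatic solution to $\E$. Our main result is that such colorings explain every failure of 2-regularity.

\begin{theorem}\label{ThmMain}
Let $a,b,c$ be positive integers such that $ac$ or $bc$ is a square. Then $\E$ is $2$-regular if and only if no prime obstructs it. In that case every $2$-coloring of the positive integers contains infinitely many pairwise non-proportional monochromatic solutions.
\end{theorem}

No prime obstructs $\E$ when $a=c$. Indeed, we can take $x=p^i$ and $y=p^j$ of the same color with $j-i$ large, and then there is a solution with $z/x$ close to $1$. By compactness, the case $a=b=c=1$ is therefore the main theorem of \cite{Wesley}. In general, only the primes dividing $abc$ and the primes up to 53 can obstruct (Remark \ref{RemPrimes}). When all three coefficients are squares, we find the obstructing primes exactly.

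\begin{theorem}\label{ThmSquares}
Let $a,b,c$ be squares of positive integers. Let $\Gamma\le\Q^*$ be generated by $-c/a$ and $-c/b$, and let $\Gamma_p$ be the group of $p$-adic units in $\Gamma$. Then $\E$ fails to be $2$-regular if and only if at least one of the following holds.
\begin{enumerate}[(i)]
\item No element of $\Gamma_2$ is congruent to $-1$ modulo $16$.
\item For some prime $p\equiv3\pmod 4$, every element of $\Gamma_p$ is a square modulo $p$.
\item For $p=5$ or for $p=13$, every element of $\Gamma_p$ is congruent to $1$ modulo $p$.
\item Every element of $\Gamma_{29}$ is a fourth power modulo $29$.
\end{enumerate}
\end{theorem}

For instance, the least $n>1$ for which $x^2+y^2=(nz)^2$ is 2-regular is $n=241$. We have not been able to decide whether Theorem \ref{ThmMain} holds when neither $ac$ nor $bc$ is a square. We also do not treat three or more colors, and we obtain no bound on the first monochromatic solution.

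As in \cite{Wesley,Leng}, we start from the fact that for two colors, avoiding a monochromatic triple is a linear condition on pair correlations. The analytic estimates follow \cite{FH,FKM1,FKM2}, and the averaging over large primes is adapted from \cite{FM,Leng}. The main difficulty is that two of the three quadratic forms parametrizing $\E$ may be irreducible. The correlation of a multiplicative function along two such forms is the subject of \cite[Conjecture 2]{FKM2}. We avoid that conjecture by means of a substitution of degree two, which turns a relation holding for almost all solutions into an exact one (Lemma \ref{LemmaExact}). Composition of quadratic forms was applied to multiplicative functions by Ter\"av\"ainen \cite{Ter}, the idea of generating shears from a nonsplit torus appears in \cite{Koibaev}, and the use of Dirichlet's theorem in Lemma \ref{LemmaCongruence} is familiar from \cite{BMS}.

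We prove Theorem \ref{ThmMain} in Section \ref{SectionProof}, apart from one analytic lemma that is verified in Section \ref{SectionAnalytic}. Section \ref{SectionComputations} contains the local computations for Theorem \ref{ThmSquares}, none of which needs a computer.

\section{Proof}\label{SectionProof}

If $p$ obstructs $\E$, then restricting the coloring to the positive integers shows that $\E$ is not 2-regular. Conversely, suppose that some 2-coloring has only finitely many monochromatic solutions up to scaling. We will find an obstructing prime.

By symmetry, assume that $ac$ is a square. Write $c/a=r^2$ and $b/a=Ds^2$, where $r,s\in\Q_{>0}$ and $D$ is a squarefree positive integer. Then $(x,y/s,z/r)$ solves $\E$ exactly when
\begin{equation}\label{EqConic}
x^2+Dy^2=z^2.
\end{equation}
Solutions will always have nonzero coordinates. Over any field of characteristic zero, each solution to \eqref{EqConic} is a multiple of
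\[
x(u)=u^2-D,\qquad y(u)=2u,\qquad z(u)=u^2+D,
\]
with $u=(x+z)/y$. Put $R(u)=x(u)/z(u)$.

Consider the even functions $\omega:\Q^*\to\{-1,1\}$ whose monochromatic solutions lie, up to signs and scaling, in our finite list. They form a compact dilation-invariant set. It is nonempty, as one sees by dilating the given coloring by $n!$ and taking a limit. Fix an ergodic invariant probability measure $\mu$ on it, let $T_k$ denote dilation by $k$, and let $F(\omega)=\omega(1)$, so that $T_kF(\omega)=\omega(k)$.

A \emph{character} will mean a homomorphism $\chi:\Q^*\to S^1$ with $\chi(-1)=1$. Let $\sigma$ be the spectral measure of $F$, so $\langle T_kF,F\rangle=\int\chi(k)\,d\sigma$, and put $\eps_\chi=-\overline{\chi(r)}$. Let
\[
w_u=T_{x(u)}F+T_{z(u)/r}F,\qquad \delta(u)=\|w_u\|_1 .
\]
For all but finitely many $u\in\Q$ we have $|w_u|=w_u^2/2=-w_u\,T_{y(u)/s}F$, and therefore
\begin{align}
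\delta(u)&=\frac12\int|\chi(R(u))-\eps_\chi|^2\,d\sigma, \label{EqDelta1}\\
\delta(u)&=-\langle w_u,T_{y(u)/s}F\rangle=-\int\chi\Big(\frac{s\,z(u)}{y(u)}\Big)\big(\chi(R(u))-\eps_\chi\big)\,d\sigma. \label{EqDelta2}
\end{align}
Note that \eqref{EqDelta2} depends on $u$ only through $\chi(x/y)$ and $\chi(z/y)$.

Let $v$ range over the places of $\Q$, where $v\le P$ means that $v=\infty$ or $v$ is a prime at most $P$. Give $\A=\prod_v\Q_v^*$ the product topology. By weak approximation, $\Q^*$ is dense in $\A$. Call a character \emph{local} if it is a product of finitely many continuous characters of the groups $\Q_v^*$. Call it \emph{pretentious} if
\[
\chi(k)=\chi_0(k)\prod_p e^{i\theta_pv_p(k)},\qquad\text{with $\chi_0$ local,}\quad |\theta_p|\le\pi,\quad \sum_p\theta_p^2/p<\infty .
\]
This is the usual notion, and such characters form a Borel set \cite{FKM2}. A pretentious character thus factors as $\chi=\prod_v\chi_v$, where $\chi_v$ is a continuous character of $\Q_v^*$.

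We use two kinds of averages. First, $\Ex_N$ is the average over $u=m/n$, where $(m,n)$ runs through the box $|m|\le N$, $1\le n\le N$. Terms that are undefined have density zero and are omitted. Second, call $\tau\in\prod_v\Q_v$ \emph{admissible} if $x(\tau),y(\tau),z(\tau)\in\A$. Given integers $2D<P<K$, choose $e_p\in\{1,\dots,K\}$ uniformly and independently for the primes $P<p\le K$. Then choose $(m,n)$ uniformly among the pairs in the box that have no common prime factor up to $K$ and for which $u=m/n$ satisfies
\[
v_p(u)=e_p\quad(P<p\le K),\qquad \Big|\frac{f(u)}{f(\tau_v)}-1\Big|_v<\frac1P\quad(f\in\{x,y,z\},\ v\le P).
\]
Let $\Ex_\tau$ be the resulting expectation. We write $\alpha\approx\beta$ if $\limsup_P\limsup_K\limsup_N|\alpha-\beta|=0$.

\begin{lemma}\label{LemmaAnalytic}
Let $\chi$ be a character and let $\tau$ be admissible.
\begin{enumerate}[(i)]
\item Let $f$ be $x/y$, or $z/y$, or a function in $\Q(u)$ that has a simple zero in $\Q$ and whose zeros and poles are all rational. If $\chi$ is not pretentious, $B\subset\Z^2$ is periodic, and $\Pi\subset\R^2$ is bounded and convex, then $\sum_{(m,n)\in B\cap N\Pi}\chi(f(m/n))=o(N^2)$.
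\item If $\chi$ is not local, then $\Ex_\tau\chi(x(u)/y(u))\approx0$ and $\Ex_\tau\chi(z(u)/y(u))\approx0$.
\item If $\chi$ is pretentious, there are $\zeta=\zeta(\chi,K,N)\in S^1$, independent of $\tau$, such that
\[
\Ex_\tau\Big|\chi(R(u))-\zeta\prod_{v\le P}\chi_v(R(\tau_v))\Big|\approx0 .
\]
\end{enumerate}
\end{lemma}

We postpone the proof to Section \ref{SectionAnalytic}. The next lemma, which we will apply more than once, is the reason that a single prime appears in Theorem \ref{ThmMain}. Let $S_v\le\Q_v^*$ be generated by the ratios $x/z$ of solutions to \eqref{EqConic} in $\Q_v^*$.

\begin{lemma}\label{LemmaPlace}
Let $\A$ act ergodically by automorphisms of a probability measure algebra, continuously on $L^2$. Let $G$ take values in $[-1,1]$, and suppose that for each solution to \eqref{EqConic} in $\A$,
\begin{equation}\label{EqTight}
\|w\|_1=-\langle w,T_{y/s}G\rangle,\qquad\text{where } w=T_xG+T_{z/r}G.
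\end{equation}
Let $G_v$ be the projection of $G$ onto the functions fixed by $\prod_{v'\ne v}\Q_{v'}^*$. Then the following hold.
\begin{enumerate}[(i)]
\item $T_rG=-G$.
\item For each solution to \eqref{EqConic} in $\Q_v^*$, the function $\Delta=T_zG-T_xG$ satisfies $|\Delta|=\Delta\,T_{y/s}G_v$.
\item The stabilizer of $G$ in $\Q_v^*$ is open and contains $-1$.
\item There is a prime $p_0$ such that $S_v$ fixes $G$ for all $v\ne p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take rationals $k_j\neq0$ that tend to $0$ at every place. For $k\in\Q^*$, apply \eqref{EqTight} to the solution $(1-Dt^2/4,\,t,\,1+Dt^2/4)$ with $t=kk_j$. For $w=G+T_{1/r}G$ this gives
\[
\|w\|_1=-\lim_{j}\langle w,T_{kk_j/s}G\rangle .
\]
Averaging over $k$ in F{\o}lner sets and using the mean ergodic theorem, we get $\|w\|_1=-2(\int G)^2$. Hence $w=0$, which is (i). Now repeat this argument, using the same solutions at the places other than $v$ and a fixed solution $(x,y,z)$ at $v$. We get $\|\Delta\|_1=\langle\Delta,T_{y/s}G_v\rangle$, and (ii) follows because $|G_v|\le1$.

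For (iii), first let $v=p$ be finite and fix a small $y$. The map $x\mapsto z=x\sqrt{1+Dy^2/x^2}$ is an isometry of $\Z_p^*$, so the integral of $\Delta$ over $x\in\Z_p^*$ is zero. By (ii), so is the integral of $|\Delta|$. Thus every ratio $z/x$ fixes $G$, and these ratios fill a set with nonempty interior. (This also shows that $S_p$ is open.)

For $v=\infty$, let $d(\alpha)=\|T_\alpha G-G\|_1$. Integrating (ii) with $x=\sqrt t$ and $z=\sqrt{t+1}$, we find that the right side telescopes, and $\int_0^\infty d(\sqrt{1+1/t})\,dt\le2$. So $d(\alpha_j)=o(\log\alpha_j)$ along some sequence $\alpha_j\downarrow1$. As $d$ is continuous and $d(\alpha\beta)\le d(\alpha)+d(\beta)$, it vanishes on $\R_{>0}$.

At any place, choose a solution for which $z/x$ fixes $G$. For the solutions $(-x,y,z)$ and $(x,y,-z)$, the functions $\Delta$ are $T_x(G-T_{-1}G)$ and its negative. By (ii) both vanish, which proves (iii).

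Finally, if $S_v$ does not fix $G$, then some $\Delta$ is nonzero. It has mean zero, so by (ii), $G_v$ takes each of the values $\pm1$ with positive probability. Suppose this happens at two places $v\neq v'$. The two projections commute, and by ergodicity their product is the projection onto the constants. So the events $G_v=1$ and $G_{v'}=-1$ are independent. But $G=1$ on the first and $G=-1$ on the second, a contradiction. By (iii), the exceptional place, if any, is finite.
\end{proof}

\begin{lemma}\label{LemmaDensity}
There are a prime $p_0$ and $C>1$ such that $\Omega=\{u\in\Q:|u|_{p_0}\ge C\}$ has the following properties.
\begin{enumerate}[(i)]
\item For $\sigma$-almost every pretentious $\chi$, we have $\chi(R(u))=\eps_\chi$ for all $u\in\Omega$.
\item $\Ex_N1_\Omega(u)\delta(u)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the functions $f\in L^2(\mu)$ for which $k\mapsto T_kf$ is continuous in the topology induced from $\A$. They form a closed invariant subspace that contains the constants and is closed under conjugation and absolute values. So it is $L^2(\mathcal Y)$ for an invariant $\sigma$-algebra $\mathcal Y$, on which the action extends continuously to $\A$. Let $G=\Ex(F\mid\mathcal Y)$.

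By dominated convergence, a function whose spectral measure is carried by local characters lies in $L^2(\mathcal Y)$. Hence the spectral measure of $F-G$ gives them measure zero. By \eqref{EqDelta2}, Lemma \ref{LemmaAnalytic}(ii), and Fatou's lemma,
\[
\Ex_\tau\delta(u)\approx-\langle w,T_{y(\tau)/s}G\rangle\le\|w\|_1,\qquad\text{where } w=T_{x(\tau)}G+T_{z(\tau)/r}G .
\]
On the other hand, $\Ex_\tau\delta(u)\ge\Ex_\tau\|\Ex(w_u\mid\mathcal Y)\|_1\approx\|w\|_1$. So \eqref{EqTight} holds and $\Ex_\tau\delta(u)\approx\|w\|_1$. By Lemma \ref{LemmaPlace}, there are $p_0$ and $C$ such that $w=0$ whenever $|\tau_{p_0}|_{p_0}\ge C$. For such $\tau$ we have $\Ex_\tau\delta(u)\approx0$.

Let $u_1,u_2\in\Omega$ and fix a place $v$. Let $\tau$ equal $u_1$ at every place, and obtain $\tau'$ by changing its component at $v$ to $u_2$. By \eqref{EqDelta1} and Fatou's lemma, the iterated lower limit of $(\Ex_\tau+\Ex_{\tau'})|\chi(R(u))-\eps_\chi|$ is zero for almost every $\chi$. If $\chi$ is pretentious, Lemma \ref{LemmaAnalytic}(iii) then gives $\chi_v(R(u_1))=\chi_v(R(u_2))$. There are only countably many choices of $u_1,u_2,v$. Letting $u_2\to\infty$ in $\Q_v$, we get $\chi_v(R(u_1))=1$. Hence $\chi(R(u))=1$ on $\Omega$, and so $\eps_\chi=1$ as well. This proves (i).

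By (i), the pretentious characters contribute nothing to \eqref{EqDelta2} when $u\in\Omega$. The condition $m/n\in\Omega$ is periodic outside a set of arbitrarily small density, so (ii) follows from Lemma \ref{LemmaAnalytic}(i).
\end{proof}

To reach the remaining characters, we need some algebra. For $q\in\Omega$ and $\rho=R(q)$, put
\[
A_q(u)=\rho(u+q)-q=\rho u-\frac{2Dq}{q^2+D},\qquad \gamma_q^\pm(u)=\frac{qu\pm D}{u+q}.
\]
Then
\begin{equation}\label{EqCocycle}
\frac{x(A_qu)}{\rho\,x(u)}=\frac{R(\gamma_q^-u)}{R(u)},\qquad
\frac{\rho\,z(A_q^{-1}u)}{z(u)}=\frac{R(u)}{R(\gamma_q^+u)}.
\end{equation}
Indeed, both sides of the first identity equal $(x(q)x(u)-4Dqu)/(z(q)x(u))$, and the second is the first with $D$ replaced by $-D$.

Let $\mathcal G$ be the group of affine maps generated by the $A_q$ with $q\in\Omega$. It contains the nontrivial translation $A_{-q}A_q^{-1}$. By conjugation, its translations form a module over the ring generated by the numbers $R(q)^{\pm1}$. This ring contains $1/\ell$ for each prime $\ell\nmid2Dp_0$ modulo which $D$ or $-D$ is a square, since we can choose $q\in\Omega$ with $v_\ell(R(q))\ne0$.

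Choose a positive integer $M$ such that translation by $M$ lies in $\mathcal G$, $|M|_{p_0}\le1/C$, and $M$ is divisible by $4D$ and by all primes occurring in $r$ or $s$. Call a prime $\ell\nmid M$ \emph{good} if $D$ or $-D$ is a square modulo $\ell$, and \emph{bad} otherwise. Every prime $\ell\equiv3\pmod4$ not dividing $M$ is good. Let $\OO=\Z[1/\ell:\ell\text{ good}]$. Then $\mathcal G$ contains all translations by elements of $M\OO$.

The following lemma is the key step.

\begin{lemma}\label{LemmaExact}
For $\sigma$-almost every $\chi$, we have $\chi(R(q))=\eps_\chi$ for all $q\in\Omega$.
\end{lemma}

\begin{proof}
For nonzero $f,g\in\Q(u)$, write $f\sim g$ if for some $C'$,
\[
\Ex_N\,1_{|u|_{p_0}\ge C'}\int|\chi(f(u))-\chi(g(u))|\,d\sigma\to0 .
\]
This relation is compatible with products. A rational M\"obius map sends the pairs $(m,n)$ in our box injectively to integer pairs of size $O(N)$, so it preserves sets of density zero. Hence $\sim$ is preserved by affine substitutions, and Lemma \ref{LemmaDensity}(ii) and \eqref{EqDelta1} give $R(\gamma_q^\pm u)\sim R(u)$. By \eqref{EqCocycle}, each $A\in\mathcal G$ with slope $\lambda$ satisfies
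\begin{equation}\label{EqAffine}
x(Au)\sim\lambda x(u),\qquad z(Au)\sim\lambda z(u).
\end{equation}

Fix $q\in\Omega$, and put $\rho=R(q)$, $A=A_q$, and $\nu=1+\rho+\rho^2$. Note that $\rho\neq0,-1$. Let
\[
t=u+q,\qquad t'=(1+\rho)t-2q,\qquad u'=t'-q .
\]
Expanding, and using $x(q)=\rho z(q)=2q^2\rho/(1+\rho)$, we find that
\begin{align*}
L&:=u+Au'=\rho\,(Au+A^{-1}u')=\nu t-2q(1+\rho),\\
Q&:=u\cdot Au'+D=\rho\,(Au\cdot A^{-1}u'-D)=\rho tt'-qL-x(q)=t'\Big(\rho t-\frac{q\nu}{1+\rho}\Big).
\end{align*}
Let $\varphi=Q/L\in\Q(u)$. The composition law $(u_1^2\mp D)(u_2^2\mp D)=(u_1u_2\pm D)^2\mp D(u_1+u_2)^2$ now gives
\begin{equation}\label{EqPhi}
x(\varphi)=\frac{x(u)\,x(Au')}{L^2},\qquad z(\varphi)=\frac{\rho^2\,z(Au)\,z(A^{-1}u')}{L^2},\qquad y(\varphi)=\frac{2QL}{L^2}.
\end{equation}
By \eqref{EqAffine}, it follows that $R(\varphi)\sim R(u)R(u')/\rho$.

Let $B_k$ be the set of pairs in the box with $p_0\nmid m$ and $p_0^k\mid n$. By \eqref{EqDelta1} and Lemma \ref{LemmaDensity}(ii), for each large $k$ the average of $\delta(\varphi(u))$ over $B_k$ tends to
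\[
I=\frac12\int|\eps_\chi^2\overline{\chi(\rho)}-\eps_\chi|^2\,d\sigma=\frac12\int|\eps_\chi-\chi(\rho)|^2\,d\sigma
\]
as $N\to\infty$. We must show that $I=0$.

Since $\varphi$ has a pole at infinity, $\varphi(u)\in\Omega$ on $B_k$ for large $k$. So by \eqref{EqDelta2}, \eqref{EqPhi}, and Lemma \ref{LemmaDensity}(i), it suffices to bound the averages of $\chi(f)\overline{\chi(g)}$ over $B_k$, in mean over the characters that are not pretentious. Here $g=QL$, and $f$ is either $x(u)x(Au')$ or $z(Au)z(A^{-1}u')$. By \eqref{EqAffine}, there is a positive integer $M'$ such that $f(u+\kappa)\sim f(u)$ for all $\kappa\in M'\OO$. The cubic $g$ has rational roots. The roots of $Q$ are distinct because $\nu\ne2\rho$, so $g$ has a simple root.

Fix a large integer $J$. Choose a finite set of good primes $\ell>J^2M'$ with $\prod(1-1/\ell)<1/J$, and then take $k$ large. Partition $B_k$ according to the least chosen prime $\ell$ dividing $n$. This discards a proportion $O(1/J)$. On the class of $\ell$, the shifts $m\mapsto m+jM'n/\ell$ with $1\le j\le J$ move $m$ by at most $N/J$, so they change bounded averages by $O(1/J)$. Hence the average of $\chi(f)\overline{\chi(g)}$ on this class is bounded in absolute value by the average of
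\[
\Big|\frac1J\sum_{j=1}^J\chi\big(g(u+jM'/\ell)\big)\Big|+O(1/J),
\]
plus an error that tends to zero in $L^1(\sigma)$. For all but $O(J)$ pairs $(j,j')$, the function $g(u+jM'/\ell)/g(u+j'M'/\ell)$ has a simple zero. By the Cauchy--Schwarz inequality and Lemma \ref{LemmaAnalytic}(i), the last average is $O(J^{-1/2})+o(1)$. Thus $I=O(J^{-1/2})$ for every $J$.
\end{proof}

\begin{lemma}\label{LemmaCongruence}
If $k\in\OO^*$ and $k\equiv1\pmod{4M^2}$, then $T_kF=F$.
\end{lemma}

\begin{proof}
It suffices to show that $\chi(k)=1$ for each $\chi$ as in Lemma \ref{LemmaExact}. Let $\Omega'$ consist of $\infty$ and the rationals with $|u|_{p_0}\ge C$ or $|u|_{p_0}\le|D|_{p_0}/C$. By the ultrametric inequality, $\Omega'$ is mapped into itself by $u\mapsto D/u$ and by $A_q^{\pm1}$ and $\gamma_q^\pm$ for $q\in\Omega$. Since $R(D/u)=-R(u)$, we have $\chi(R(u))=\eps_\chi$ on $\Omega'\setminus\{0,\infty\}$.

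We first show that $\eps_\chi=1$. Let $h\in\{2,3\}$, take $|q|_{p_0}$ large, and put $\rho=R(q)$ and
\[
u_j=\frac{2q\rho^j}{1+\rho^h}-q\qquad(0\le j\le h).
\]
Then $u_0\in\Omega'$, because $|u_0|_{p_0}\le|D/q|_{p_0}$. Also $u_{j+1}=A_qu_j$ and $u_h=-u_0$. For $j<h$, neither $u_j$ nor $\gamma_q^-u_j$ is $0$ or $\infty$, unless $1+\rho^h$ equals $2\rho^j$ or $\rho^j(1+\rho)$. This excludes only finitely many $q$. By \eqref{EqCocycle},
\[
\rho^{-h}=\prod_{j<h}\frac{R(\gamma_q^-u_j)}{R(u_j)},
\]
so $\eps_\chi^h=\chi(\rho)^h=1$. Hence $\eps_\chi=1$, and $\chi(R(u))=1$ on all of $\Omega'$.

It now follows from \eqref{EqCocycle} that $\chi(x(u))$ and $\chi(z(u))$ are invariant under translation by $M\OO$ on $\Omega'\cap\Q$. Let $f(m,n)$ be either of the forms $m^2\pm Dn^2$, and note that $f(Dn,m)=\pm Df(m,n)$. As long as $m/n\in\Omega'$, the value $\chi(f(m,n))$ is therefore unchanged by the moves
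\[
m\mapsto m+\kappa n,\qquad n\mapsto n+\kappa m\qquad(\kappa\in M\OO).
\]
We claim that
\begin{equation}\label{EqUnimodular}
\chi(f(m,n))=1\quad\text{if } m\OO+n\OO=\OO\text{ and }(m,n)\equiv(1,0)\pmod{M^2}.
\end{equation}
After one move we may assume that $n\neq0$. By Dirichlet's theorem, $m+M^2n\OO$ contains a prime $\ell\equiv1\pmod{M^2}$. It is good by quadratic reciprocity, so it is a unit of $\OO$. The moves $(m,n)\to(\ell,n)\to(\ell,M)\to(1,M)\to(1,0)$ stay in $\Omega'$, and they prove \eqref{EqUnimodular}.

Finally, consider the quadric $m^2-Dn^2=k(m'^2+Dn'^2)$. At each $p\mid M$ it has the point $(\sqrt k,0,1,0)$, with $\sqrt k\equiv1\pmod{M^2}$. It is isotropic over $\R$. It is isotropic at good primes, where one of the two binary forms is isotropic, and at bad primes, where its coefficients are units. By the Hasse--Minkowski theorem and weak approximation \cite{Cassels}, it has a rational point such that $(m,n)$ and $(m',n')$ are congruent to $(1,0)$ modulo $M^2\Z_p$ for all $p\mid M$.

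At a bad prime, both binary forms are anisotropic modulo that prime, so the two pairs have the same minimal valuation. Scale both by a product of powers of bad primes to make all these valuations zero. Then scale by $\pm\ell$, for a suitable prime $\ell\equiv3\pmod4$, to restore the congruences. Now \eqref{EqUnimodular} applies to both pairs, and $\chi(k)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $H=\OO[1/M]^*$ be the group of rationals in which no bad prime occurs. By Dirichlet's theorem, as above, $H$ is dense in $\A_M=\prod_{p\mid M}\Q_p^*$. By Lemma \ref{LemmaCongruence}, for almost every $\omega$ the restriction $\omega|_H$ extends to a coloring of $\A_M$ that is constant on the cosets of $\mathcal U=\prod_{p\mid M}(1+4M^2\Z_p)$.

Each solution to $\E$ in $\A_M$ has the form $k\,(x(u),y(u)/s,z(u)/r)$. Without changing its cosets modulo $\mathcal U$, we may take $k,u\in H$, with $u$ outside the finite exceptional set. Then all three coordinates lie in $H$, by the definition of a bad prime. So the solution is not monochromatic.

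Thus the colorings of $\A_M/\mathcal U$ without monochromatic solutions form a nonempty compact invariant set. Take an ergodic measure on it, and now let $F$ be evaluation at $1$ in this new system. The group $\A$ acts through $\A_M/\mathcal U$, and Lemma \ref{LemmaPlace} applies with $G=F$.

Suppose that for some prime $p$, no odd power of $r$ lies in $S_p$. Then we can color $\Q_p^*/S_p$ so that $k$ and $rk$ always differ in color. In every solution to $\E$ the first and third coordinates then differ in color, and $p$ obstructs $\E$.

Otherwise, there is an odd $n$ such that $r^n\in S_p$ for all $p\mid M$. Let $p_0$ be the prime from Lemma \ref{LemmaPlace}(iv) for the new system, and let $r'\in\A$ be $r$ with its component at $p_0$ replaced by $1$. Then $T_{r'}^nF=F$, so the majority function
\[
F'=\operatorname{sgn}\sum_{j=0}^{n-1}T_{r'}^jF
\]
is fixed by $r'$. Since $T_rF'=-F'$, the element $r$ of $\Q_{p_0}^*$ changes the sign of $F'$.

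Let $(x,y,z)$ solve \eqref{EqConic} in $\Q_{p_0}^*$, and from now on regard $r$ and $s$ as elements of $\Q_{p_0}^*$. Wherever $T_zF'>T_xF'$, the same inequality holds for some $T_{r'}^jF$. Since $F_{p_0}$ is fixed by $r'$, Lemma \ref{LemmaPlace}(ii) gives $T_{y/s}F_{p_0}=1$ there, and this forces $T_{y/s}F'=1$. The same holds with the signs reversed. So wherever $T_xF'=T_{z/r}F'$, the function $T_{y/s}F'$ takes the opposite value. Only countably many cosets are involved. Hence for almost every $\omega$, the coloring $k\mapsto T_kF'(\omega)$ of $\Q_{p_0}^*$ shows that $p_0$ obstructs $\E$.
\end{proof}

\section{Analytic details}\label{SectionAnalytic}

In this section we prove Lemma \ref{LemmaAnalytic}. Set $\chi(0)=0$. A character that is not pretentious has mean zero on every arithmetic progression \cite{DD}, and so all its Gowers norms on $\{1,\dots,N\}$ tend to zero \cite[Theorem 2.5]{FH}. With the generalized von Neumann inequality (see \cite[Section 9]{FH}), this gives the following statement.

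\begin{theorem}[Frantzikinakis--Host]\label{ThmFH}
Let $L_1,\dots,L_k$ be nonzero integer linear forms on $\Z^2$, with $L_1$ proportional to none of the others. Let $\chi$ be a character that is not pretentious, and let $f_2,\dots,f_k$ be bounded functions on $\Z$. For periodic $B$ and bounded convex $\Pi$,
\[
\sum_{\xi\in B\cap N\Pi}\chi(L_1\xi)\prod_{j\ge2}f_j(L_j\xi)=o(N^2).
\]
\end{theorem}

The set $B$ is harmless here, since $1_B$ is a linear combination of products of functions of two further linear forms.

\begin{proof}[Proof of Lemma \ref{LemmaAnalytic}]
(i) If all zeros and poles of $f$ are rational, this is Theorem \ref{ThmFH}. It remains to treat $\sum_\xi\Psi(\xi)\Theta(\xi)$, where $\xi=(m,n)$, $\Psi=\chi(m^2-dn^2)$ for a nonsquare $d$, and $\Theta=1_{B\cap N\Pi}\overline{\chi(mn)}$. We use K\'atai's argument \cite{Katai}, as in \cite{FH,FKM2}.

Identify $\xi$ with $m+n\sqrt d$, so that $\Psi$ is multiplicative. It is classical that the primes $\ell\nmid d$ of the form $|\mathrm{Nm}(\pi)|$ with $\pi\in\Z[\sqrt d]$ have divergent reciprocal sum. Take finitely many of them, with $E=\sum1/\ell$ large. For each one, choose $\pi$ with both conjugates of size $\asymp\sqrt\ell$, multiplying by a unit if necessary. The events $\pi\mid\xi$ are independent and have density $1/\ell$. So the number of them that occur has mean $E$ and variance at most $E$, and
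\[
\sum_\xi\Psi(\xi)\Theta(\xi)=\frac1E\sum_\pi\sum_\eta\Psi(\pi)\Psi(\eta)\Theta(\pi\eta)+O(N^2E^{-1/2}).
\]
For distinct $\pi,\pi'$, comparing norms shows that $\pi/\pi'\notin\Q\cup\sqrt d\,\Q$. Hence the second coordinate of $\pi\eta$, as a linear form in $\eta$, is proportional to neither coordinate of $\pi'\eta$. By Theorem \ref{ThmFH}, $\sum_\eta\Theta(\pi\eta)\overline{\Theta(\pi'\eta)}=o(N^2)$. In a dyadic range $Y\le\ell<2Y$ there are $O(N^2/Y)$ relevant values of $\eta$, so the Cauchy--Schwarz inequality in $\eta$ bounds that part of the double sum by $O(N^2Y^{-1/2})+o(N^2)$. The total is $O(N^2E^{-1/2})+o(N^2)$, and $E$ is arbitrary.

(ii) and (iii). For fixed exponents $e_p$, the pairs defining $\Ex_\tau$ form a set $B\cap N\Pi$ of size $\asymp N^2$, and the period of $B$ involves only primes up to $K$. By (i), we may therefore assume that $\chi$ is pretentious. Let $f$ be one of the forms $m$, $n$, $m^2\pm Dn^2$, and let $\beta_p\le2/p$ be the density of the pairs with $p\mid f(\xi)$. We claim the following concentration estimate (compare \cite{FKM1,FKM2}):
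\begin{equation}\label{EqConcentration}
\Ex_\tau\Big|\exp\Big(i\sum_{p>K}\theta_pv_p(f(\xi))\Big)-\exp\Big(i\sum_{K<p\le N^{1/8}}\theta_p\beta_p\Big)\Big|\approx0 .
\end{equation}

For primes $K<p,p'\le N^{1/8}$, the pair $\xi$ is equidistributed modulo $pp'$ and modulo $p^2$, up to an error $O(N^{-3/4})$ in total variation. Here the constant depends on $B$ and $\Pi$. So $\sum_{K<p\le N^{1/8}}\theta_p(1_{p\mid f(\xi)}-\beta_p)$ has mean square at most $2\sum_{p>K}\theta_p^2/p+o(1)$.

For larger primes, we use the fact that a lattice of index $h$ contains $O(N^2/h+1)$ primitive vectors in the box. The primitive $\xi$ with $p^j\mid f(\xi)$ lie in at most two lattices of index $p^j$. It follows that, outside an event of probability $O(1/K)+o(1)$, the pair $\xi$ is primitive and no $p^2$ with $p>K$ divides $f(\xi)$. It also follows that the expected contribution of the primes $p>N^{1/8}$, for primitive $\xi$, is at most a constant times
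\[
\sum_{N^{1/8}<p\le(1+D)N^2}|\theta_p|\Big(\frac1p+\frac1{N^2}\Big),
\]
which is $o(1)$ by the Cauchy--Schwarz inequality. This proves \eqref{EqConcentration}.

For a ratio of two of $x,y,z$, the contribution of the places $v\le P$ at $u$ differs from that at $\tau$ by a quantity tending to zero with $P$. The primes $P<p\le K$ contribute $1$ to $\chi(R(u))$, which gives (iii). To $\chi(x/y)$ and $\chi(z/y)$ they contribute $\prod e^{-i\theta_pe_p}$. If $\chi$ is not local, then $\theta_p\neq0$ for some $p>P$, so the mean of this product tends to zero as $K\to\infty$. This gives (ii).
\end{proof}

\section{Computational details}\label{SectionComputations}

By Theorem \ref{ThmMain}, Theorem \ref{ThmSquares} will follow once we show that a prime obstructs $\E$ exactly when it is one of the primes listed there and satisfies the stated condition.

\begin{proof}[Proof of Theorem \ref{ThmSquares}]
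\emph{The conditions are sufficient.} Let $H_2=1+16\Z_2$, let $H_p=(\Z_p^*)^2$ for $p\equiv3\pmod 4$, let $H_p=1+p\Z_p$ for $p=5,13$, and let $H_{29}=(\Z_{29}^*)^4$. Each condition implies that $-1\notin\Gamma H_p$. So there is a function $\psi:\Q_p^*/\Gamma H_p\to\{-1,1\}$ with $\psi(-U)=-\psi(U)$. Color $k$ by $\psi(k^2)$. A solution to $\E$ then has the colors $\psi(U),\psi(V),\psi(W)$, where
\[
U=x^2,\qquad V=(b/a)y^2,\qquad W=-(c/a)z^2,\qquad U+V+W=0 .
\]
It is not monochromatic if two of $U,V,W$ have ratio in $-H_p$. Assume by symmetry that $v_p(U)\le v_p(V)$.

For $p\equiv3\pmod4$, the square $-W/U=1+V/U$ is a unit, as required. For $p=2$ it lies in $1+16\Z_2$, since $2$ and $5$ are not squares modulo $8$. For $p=5,13,29$, if the three valuations are not all equal, then the two terms of least valuation have ratio in $-(1+p\Z_p)$. So suppose they are all equal. For $p=5$ this is impossible. The fourth powers modulo $29$ are $1,7,16,20,23,24,25$, and no three of them sum to zero, which settles $p=29$. Modulo $13$, three nonzero squares with sum zero form a coset of $\{1,3,9\}$. By condition (iii), the group $\{\pm1,\pm3,\pm9\}$ embeds in $\Q_{13}^*/\Gamma H_{13}$. So we can choose $\psi$ to be nonconstant on every coset of $\{1,3,9\}$.

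\emph{The conditions are necessary.} Suppose that $p$ obstructs $\E$. As in Section \ref{SectionProof}, we get an ergodic action of a discrete quotient of $\Q_p^*$ and a $\pm1$-valued function $F$. Lemma \ref{LemmaPlace} applies with $D=1$, and also with $a$ and $b$ exchanged. So $F$ is fixed by $-1$, it has mean zero, and it changes sign under $\sqrt{c/a}$ and $\sqrt{c/b}$. Thus
\begin{equation}\label{EqSigns}
T_uF=\pm F\quad\text{whenever }\pm u^2\in\Gamma,\ u\in\Q^*,
\end{equation}
with matching signs. In particular $T_sF=F$. By Lemma \ref{LemmaPlace}(ii), if $x^2+y^2=z^2$ then $T_zF$ always agrees with $T_xF$ or $T_yF$. Equivalently,
\begin{equation}\label{EqBetween}
\langle T_xF,T_zF\rangle+\langle T_yF,T_zF\rangle-\langle T_xF,T_yF\rangle=1 .
\end{equation}

For $p=2$, we may take $y=4$ in the proof of Lemma \ref{LemmaPlace}(iii). So $\sqrt{17}$ fixes $F$, and hence so does every $u$ with $u^2\in H_2$. Condition (i) follows from \eqref{EqSigns}. For $p=3$, every unit has an odd power that fixes $F$, and condition (ii) follows in the same way.

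For $p\ge5$, let $F_0$ be the average of $T_uF$ over $u\in1+p\Z_p$. A solution in $(\F_p^*)^3$ has a random $p$-adic lift in which any two coordinates are independent and uniform in their residue classes. So $F_0$ satisfies \eqref{EqBetween} for solutions in $(\F_p^*)^3$.

Let $p\equiv3\pmod4$ with $p\ge7$, and put $d(u)=1-\langle T_uF_0,F_0\rangle$ for $u\in\F_p^*$. Then $d(u)=d(1/u)\ge d(1)\ge0$, and $d(x/y)=d(x/z)+d(y/z)$. Let $X_\pm$ be the set of $u\in\F_p^*$ for which $1\pm u^2$ is a nonzero square. Each has $(p-3)/2$ elements. Summing over all solutions gives
\[
\sum_{u\in X_+}d(u)=2\sum_{u\in X_-}d(u)=\sum_{u\ne\pm1}d(u),
\]
because exactly one of $u$ and $1/u$ lies in $X_-$ when $u\ne\pm1$. Hence $\sum_{u\notin X_+}d(u)=2d(1)$. This sum has $(p+1)/2\ge4$ terms, each at least $d(1)$, so they all vanish. Thus $F=F_0$, and $F$ is fixed by more than half of $\F_p^*$, hence by all units. Condition (ii) follows from \eqref{EqSigns}.

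Now let $p\equiv1\pmod4$, and let $\iota^2=-1$ in $\Q_p$. For every small $z$ there is a solution $(1,y,z)$ with $y$ close to $\iota$. Averaging \eqref{EqBetween} over F{\o}lner sets of small $z$ gives $T_\iota F=-F$. By \eqref{EqSigns}, the square roots in $\Q_p$ of elements of $\Gamma$ therefore fix $F$. For $p=5$, each element of $1+5\Z_5$ has an odd power that fixes $F$. So no such square root is congruent to $\pm\iota$ modulo $5$, and condition (iii) holds.

For $p\ge13$, fix a typical $\omega$ and define $\kappa(u^2)=T_uF_0(\omega)\in[-1,1]$ on the nonzero squares modulo $p$. Then $\kappa$ is $\Gamma_p$-invariant and $\kappa(-U)=-\kappa(U)$. Replace $z$ by $\iota z$ in \eqref{EqBetween}. For nonzero squares with $U+V+W=0$, this shows that
\begin{equation}\label{EqKappa}
\kappa(U)\kappa(V)+\kappa(V)\kappa(W)+\kappa(W)\kappa(U)=-1
\end{equation}
holds on average over $\omega$. The left side is always at least $-1$, with equality only if the three values include both $1$ and $-1$. So \eqref{EqKappa} holds for typical $\omega$.

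There are $(p-1)(p-5)/8$ such triples. Let $\eta$ be the Legendre symbol. By the evaluation of Gauss sums, the matrix $(\eta(U+V))$ has norm at most $\sqrt p$. Summing \eqref{EqKappa}, we obtain
\[
-\frac{(p-1)(p-5)}{24}=\frac12\sum_{U,V}\kappa(U)\kappa(V)\big(1+\eta(U+V)-1_{U+V=0}\big)\ge-\frac{(\sqrt p-1)(p-1)}4 .
\]
So $p\le33$, which leaves $p=13,17,29$.
\begin{itemize}
\item For $p=13$, the triples $(U,3U,9U)$ show that $\kappa$ is invariant under neither $3$ nor $-1$. Every nontrivial group of squares modulo $13$ contains one of these, so condition (iii) holds.
\item For $p=17$, the triples $(U,U,-2U)$ give $\kappa(2U)=\kappa(U)=\pm1$. This is impossible because $2^4\equiv-1$.
\item For $p=29$, the squares are generated by $4$, with $4^7\equiv-1$ and $1+4+4^4\equiv0$. Let $h(j)$ be the mean of $\kappa(U)\kappa(4^jU)$. Then $h(1)+h(3)+h(4)=-1$ and $h(4)=-h(3)$. So $h(1)=-1$, that is, $\kappa(4U)=-\kappa(U)=\pm1$. Condition (iv) follows. \qedhere
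\end{itemize}
\end{proof}

For the equation $x^2+y^2=(nz)^2$, the group $\Gamma$ is generated by $-n^2$. By Theorem \ref{ThmSquares}, the equation is 2-regular exactly when all prime factors of $n$ are $1$ modulo $4$, $n\equiv1,9\pmod{40}$, $n\not\equiv0,\pm5\pmod{13}$, and $n$ is a nonzero square modulo $29$. The first two conditions leave $n=1,41,89,169,241,\dots$. The prime $29$ rules out $41$ and $89$, the prime $13$ rules out $169$, and $241$ meets every condition.

\begin{remark}\label{RemPrimes}
A similar count bounds the obstructing primes for arbitrary $a,b,c$. Suppose that $p\nmid2abc$ obstructs $\E$, and let $\kappa:\F_p^*\to[-1,1]$ be the average color on each residue class. Then $\kappa(x)\kappa(y)+\kappa(y)\kappa(z)+\kappa(z)\kappa(x)=-1$ for each solution in $(\F_p^*)^3$, and there are at least $(p-1)(p-5)$ of these. By the Gauss sum bound, each of the three products has sum at least $-2(\sqrt p+1)(p-1)$. Hence $p-5\le6\sqrt p+6$, so $p\le53$.
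\end{remark}

\section*{Acknowledgments}

This note was prompted by \cite{Wesley}. It was prepared by an AI system.

\begin{thebibliography}{99}

\bibitem{AM} G. Azevedo and J. Moreira. Pythagorean triples in level sets of completely multiplicative functions. arXiv:2607.04903, 2026.

\bibitem{BMS} H. Bass, J. Milnor, and J.-P. Serre. Solution of the congruence subgroup problem for $SL_n$ ($n\ge3$) and $Sp_{2n}$ ($n\ge2$). \emph{Publ. Math. IH\'ES}, 33:59--137, 1967.

\bibitem{Cassels} J. W. S. Cassels. \emph{Rational Quadratic Forms}. Academic Press, 1978.

\bibitem{DD} H. Daboussi and H. Delange. On multiplicative arithmetical functions whose modulus does not exceed one. \emph{J. London Math. Soc.}, 26:245--264, 1982.

\bibitem{FH} N. Frantzikinakis and B. Host. Higher order Fourier analysis of multiplicative functions and applications. \emph{J. Amer. Math. Soc.}, 30:67--157, 2017.

\bibitem{FKM1} N. Frantzikinakis, O. Klurman, and J. Moreira. Partition regularity of Pythagorean pairs. arXiv:2309.10636.

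\bibitem{FKM2} N. Frantzikinakis, O. Klurman, and J. Moreira. Partition regularity of generalized Pythagorean pairs. arXiv:2407.08360.

\bibitem{FM} N. Frantzikinakis and A. Mountakis. Recurrence for pretentious systems along generalized Pythagorean triples. Preprint, 2025.

\bibitem{HKM} M. J. H. Heule, O. Kullmann, and V. W. Marek. Solving and verifying the Boolean Pythagorean triples problem via cube-and-conquer. In \emph{SAT 2016}, pages 228--245. Springer, 2016.

\bibitem{Katai} I. K\'atai. A remark on a theorem of H. Daboussi. \emph{Acta Math. Hungar.}, 47:223--225, 1986.

\bibitem{Koibaev} V. A. Koibaev. Subgroups of the group $GL(2,\Q)$ containing a nonsplit maximal torus. \emph{Dokl. Akad. Nauk SSSR}, 312, 1990.

\bibitem{Leng} J. Leng. A new proof of two-color partition regularity of Pythagorean triples. arXiv:2609.34676, 2026.

\bibitem{Rado} R. Rado. Studien zur Kombinatorik. \emph{Math. Z.}, 36, 1933.

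\bibitem{Ter} J. Ter\"av\"ainen. On the Liouville function at polynomial arguments. \emph{Amer. J. Math.}, 146, 2024.

\bibitem{Wesley} W. J. Wesley. An elementary proof of the 2-regularity of Pythagorean triples. arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
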